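\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Accretion onto a general moving black hole: universal rate, compression of the flow, and exact solutions for rotating dilaton black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of steady accretion of a fluid with $P=\rho$ onto a moving black hole without specifying the metric. The black hole is asymptotically flat and nonextremal, and is either static with no spatial symmetry or rotating and axisymmetric. For every wind velocity there is exactly one potential that is regular on the horizon. Its accretion rate is $n_\infty\gamma A$, where $A$ is the horizon area and $\gamma$ is the Lorentz factor of the wind. If the hole is static or moves along its axis, the strong energy condition forces the four-velocity to be timelike and the density to exceed $n_\infty$ everywhere, including in the ergoregion and on the horizon. Examples show that neither the energy condition nor the restriction on the direction can be omitted. We give the flow in closed form for axial motion of rotating charged dilaton black holes with any coupling. For the rotating four-charge black holes of string theory we give it for motion in any direction, and prove that it is always compressed.
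\end{abstract}

\maketitle

\section{Introduction}

The capture of gas by a compact object has been studied since the work of Hoyle and Lyttleton, Bondi, and Michel \cite{HL,Bondi,Michel}. When the object moves, the flow is usually computed numerically; recent simulations with stiff equations of state are reported in \cite{Ewell}. Analytic results exist for a collisionless gas \cite{Mach} and for the fluid with $P=\rho$. For this fluid, Petrich, Shapiro and Teukolsky found the flow onto a moving Schwarzschild or Kerr black hole \cite{PST}. Their method was extended to the Kerr-Newman and Reissner-Nordstr\"om metrics \cite{Babichev,Jiao}, and by Yang, Jia and Jiao \cite{YJJ} to the static charged dilaton black hole of \cite{GM,GHS}. Multipolar flows onto Kerr and Kerr-Sen black holes were studied in \cite{AST,Feng}, and radial flows onto general static spherical black holes in \cite{CS}. The rates found for $P=\rho$ are proportional to the horizon area. The area is also the low-frequency absorption cross section of a massless scalar field \cite{DGM}, a result extended to stationary black holes in \cite{Higuchi} under a convergence hypothesis.

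These flows were obtained by separating variables. That method does not reach distorted black holes, or rotating charged dilaton black holes with generic coupling, whose metrics are not known in closed form \cite{Herdeiro}. Moreover, a velocity potential describes a fluid only where its gradient is timelike. This has been examined one solution at a time, and for multipolar flows it is secured only in a bounded region \cite{AST,Feng}. Here we treat both problems for a general metric. We prove that the regular potential exists, is unique, and obeys the area law (Theorem 1). We show that the energy conditions make it a physical, compressed flow when the hole is static or moves along its axis, and that this can fail for other directions (Theorem 2). We then obtain exact flows onto rotating charged dilaton black holes (Theorem 3). The solution of \cite{YJJ} is the nonrotating case with two equal charges.

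Section II sets out the equations and the class of black holes. Section III constructs the potential and finds the accretion rate. Section IV deals with the density, and Section V with the exact solutions. Section VI summarizes the results.

\section{Fundamental equations}

We take $c=G=1$ and signature $(-,+,+,+)$, and work in the rest frame of the black hole. The medium is an irrotational test fluid with $P=\rho\propto n^2$, so the enthalpy $h$ is proportional to the particle number density $n$. Its velocity at infinity is $\mathbf v$, with $v=|\mathbf v|<1$ and $\gamma=(1-v^2)^{-1/2}$. Writing $hU_\mu=h_\infty\gamma\,\psi_{,\mu}$ for the four-velocity $U^\mu$, the fluid equations become \cite{Moncrief,PST}
\begin{equation}\label{wave}
\Box\psi=0,\qquad nU^\mu=n_\infty\gamma\,\psi^{,\mu},\qquad n^2=n_\infty^2\gamma^2F,\qquad F\equiv-\psi_{,\mu}\psi^{,\mu}.
\end{equation}
A steady wind is a solution that is smooth on the future horizon and satisfies
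\begin{equation}\label{bc}
\psi=-t+u(\mathbf x),\qquad u-\mathbf v\cdot\mathbf x\to0\quad(r\to\infty).
\end{equation}
It represents a fluid if $F>0$. The condition $n>n_\infty$ is equivalent to $F>1-v^2$.

The exterior of the black hole has the metric
\begin{equation}\label{metric}
ds^2=-N^2dt^2+q_{ij}(dx^i-\omega\Phi^idt)(dx^j-\omega\Phi^jdt).
\end{equation}
Here $q$ is a Riemannian metric on a connected three-manifold $\Sigma$ with one end. The boundary of $\Sigma$ is the compact connected horizon $\mathcal H$, of area $A$, and $N>0$ off $\mathcal H$. All fields are smooth and independent of $t$. We use no field equations, and assume only the following.

\begin{itemize}
\item[(A1)] Either the hole is static, and we set $\omega=\Omega=0$ and $\Phi=0$; or it rotates. In the second case $\Phi$ generates $2\pi$-periodic rotations preserving $q$, $N$ and $\omega$, and $\omega|_{\mathcal H}=\Omega$ is a nonzero constant.
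\item[(A2)] The horizon is regular and nonextremal. In Gaussian coordinates, $q=dy^2+q_{AB}d\sigma^Ad\sigma^B$ with $\mathcal H=\{y=0\}$, the functions $q_{AB}$, $N/y$ and $\omega$ are smooth in $\eta=y^2$ and $\sigma$. On $\mathcal H$, $N/y$ equals a constant $\kappa>0$.
\item[(A3)] At infinity $N=1-M/r+O(r^{-2})$, $q_{ij}=(1+2M/r)\delta_{ij}+O(r^{-2})$ and $\omega=O(r^{-3})$, each derivative gaining a factor $1/r$. For a rotating hole, $\Phi=x^1\partial_2-x^2\partial_1$ there.
\end{itemize}

Let $\xi=\partial_t+\omega\Phi$. This field has norm $-N^2$ and generates the horizon. Since $g^{-1}=-N^{-2}\xi\otimes\xi+q^{-1}$, the wave equation reads
\begin{equation}\label{eq}
Lu-\frac{\omega^2}{N^2}\Phi^2u=0,\qquad L\equiv\frac1N\nabla\cdot(N\nabla),
\end{equation}
where $\nabla$ refers to $q$. This equation is not elliptic in the ergoregion.

To express regularity, choose a cutoff $0\le\chi(y)\le1$ that equals $1$ near $y=0$ and is supported in the Gaussian collar. Define $\ell$ by $\ell'=\chi/y$, with $\ell=0$ outside the collar. Put $\tilde t=t+\ell/\kappa$, and let $\tilde\sigma$ be $\sigma$ rotated through the angle $\Omega\ell/\kappa$. Near $\mathcal H$,
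\[
-N^2dt^2+dy^2=-N^2d\tilde t^{\,2}+\frac{N^2}{\kappa\eta}d\tilde t\,d\eta+\Big(1-\frac{N^2}{\kappa^2\eta}\Big)\frac{d\eta^2}{4\eta},
\]
and $(\omega-\Omega)d\ell$ is smooth. Hence $(\tilde t,\eta,\tilde\sigma)$ are regular coordinates on the future horizon, and
\begin{equation}\label{reg}
\psi\ \text{is regular}\iff u+\ell/\kappa\ \text{is smooth in }(\eta,\tilde\sigma).
\end{equation}
Finally, write $N\sqrt q=yJ(\eta,\sigma)$ in the collar, where $J$ is smooth and positive. Then
\begin{equation}\label{Lcollar}
L=\frac1{yJ}\partial_y\,yJ\,\partial_y+L_{\mathcal H},\qquad L_{\mathcal H}=\frac1J\partial_A\,Jq^{AB}\partial_B .
\end{equation}

\section{Accretion onto a moving stationary black hole}

Consider a Fourier mode, $\Phi u=iku$ with $k$ an integer. For a static hole only $k=0$ occurs, and it imposes no symmetry. The mode is smooth in $(\eta,\tilde\sigma)$ exactly when $u=e^{i\mu\ell}w$, with $\mu=k\Omega/\kappa$ and $w$ smooth in $(\eta,\sigma)$. Equation (\ref{eq}) becomes $\mathcal P_kw=0$, where
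\begin{equation}\label{P}
\mathcal P_k=L+2i\mu B+\Theta_k,\qquad B=\frac\chi y\partial_y,\qquad \Theta_k=i\mu L\ell-\mu^2|\nabla\ell|^2+\frac{k^2\omega^2}{N^2}.
\end{equation}
By (A2) the terms of order $y^{-2}$ in $\Theta_k$ cancel, and $L\ell$ and $\Theta_k$ are smooth in $(\eta,\sigma)$. At infinity $\Theta_k=O(r^{-6})$. We show that $\mathcal P_k$ is invertible. The multiplier used below is a stationary form of the red-shift estimate \cite{DR}; related Fredholm theories are given in \cite{Vasy,Warnick}.

\medskip
\emph{The index.} By (A2), the metric $N^2d\tau^2+q$, with $\tau$ of period $2\pi/\kappa$, defines a smooth Riemannian four-manifold without boundary. On it $L$ is the Laplacian acting on functions independent of $\tau$. Extend $r$ to a smooth invariant function $r\ge1$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of $\tau$-independent functions with finite norms
\[
\|w\|_{\mathcal X}=\|r^{-1}w\|+\|\nabla w\|+\|r\nabla^2w\|,\qquad \|f\|_{\mathcal Y}=\|rf\|.
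\]
In this formula the $L^2$ norms and the Hessian are those of the four-manifold. Hardy's inequality, the Lax-Milgram theorem and scaled elliptic estimates show that $L:\mathcal X\to\mathcal Y$ is an isomorphism (see \cite{Bartnik} for these weighted estimates). The operator $B:\mathcal X\to\mathcal Y$ is bounded, because $w_y/y$ is the orthonormal $\tau\tau$ component of the Hessian up to bounded multiples of $\nabla w$. Multiplication by $\Theta_k$ is compact.

For smooth $w$, integration by parts using (\ref{Lcollar}) gives
\begin{align*}
\mathrm{Re}\int Lw\,\overline{Bw}\;yJ\,dy\,d\sigma={}&\int\chi\Big|\frac{w_y}y\Big|^2yJ\,dy\,d\sigma+\frac12\oint_{\mathcal H}Jq^{AB}w_{,A}\bar w_{,B}\,d\sigma\\
&+\int\Big\{\big[\chi J_y-\tfrac12(\chi J)_y\big]|w_y|^2+\tfrac12(\chi Jq^{AB})_y\,w_{,A}\bar w_{,B}\Big\}dy\,d\sigma .
\end{align*}
The coefficients in the last integral are $O(y)$, and $\chi\ge\chi^2$. Therefore $\mathrm{Re}\langle Lw,Bw\rangle\ge\|Bw\|^2-C\|w\|_1^2$, where $\|\cdot\|_1$ is the $H^1$ norm on the collar. For real $\mu$ we have $\mathrm{Re}\langle2i\mu Bw,Bw\rangle=0$, so
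\[
\|Bw\|\le C\big(\|(L+2i\mu B)w\|+\|w\|_1\big).
\]
Combining this with the invertibility of $L$, and using density, we obtain
\begin{equation}\label{apriori}
\|w\|_{\mathcal X}\le C_\mu\big(\|(L+2i\mu B)w\|_{\mathcal Y}+\|w\|_1\big),\qquad w\in\mathcal X .
\end{equation}
The last norm is compact relative to $\mathcal X$. Thus $L+2i\mu B$ has closed range and finite-dimensional kernel for every real $\mu$. The same is true on each Fourier mode, since the operators commute with rotations. The index of a continuous family of such operators is constant and is unchanged by compact perturbations \cite{KatoBook}. It is zero at $\mu=0$, so $\mathcal P_k$ has index zero on the $k$th mode.

\medskip
\emph{Smoothness.} Let $w\in\mathcal X$ and $\mathcal P_kw=f$, with $f$ smooth. Off $\mathcal H$ the operator is elliptic, so $w$ is smooth there. Extend any vector field on $\mathcal H$ to the collar independently of $y$. It commutes with $B$, and its commutator with $L$ is a smooth second-order operator on the four-manifold. Applying (\ref{apriori}) repeatedly to difference quotients of $w$, cut off to the collar, shows that all tangential derivatives of $w$ lie in $H^2$.

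Near $\mathcal H$ the equation can be written as
\[
\partial_\eta\big(\eta^{1+i\mu}Jw_\eta\big)=\tfrac14\eta^{i\mu}J\tilde f,\qquad \tilde f=f-L_{\mathcal H}w-\Theta_kw .
\]
The homogeneous solution $w_\eta\propto\eta^{-1-i\mu}/J$ is excluded, because $2w_\eta=Bw$ lies in $L^2(d\eta)$. Hence
\begin{equation}\label{average}
w_\eta(\eta,\sigma)=\frac1{4J}\int_0^1\zeta^{i\mu}(J\tilde f)(\zeta\eta,\sigma)\,d\zeta .
\end{equation}
By Minkowski's inequality this average is bounded on $H^j(d\eta)$ for every $j\ge0$. So if $w$ and all its tangential derivatives lie in $H^j(d\eta)$, they lie in $H^{j+1}(d\eta)$. By induction $w$ is smooth in $(\eta,\sigma)$.

\medskip
\emph{The kernel.} Let $u=e^{i\mu\ell}w$ be a smooth mode that solves (\ref{eq}) and tends to zero at infinity. Kernel elements in $\mathcal X$ have this property by the Sobolev inequality. At large $r$, Eq. (\ref{eq}) is elliptic and $r^{-3/4}$ is a supersolution. The maximum principle and interior estimates give $u=O(r^{-3/4})$ and $\nabla u=O(r^{-7/4})$. Green's identity therefore has no term at infinity:
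\begin{equation}\label{green}
\int_{y>\epsilon}\Big(|\nabla u|^2-\frac{k^2\omega^2}{N^2}|u|^2\Big)N\sqrt q\,d^3x=-\oint_{y=\epsilon}N\bar u\,u_y\,dA\ \longrightarrow\ -ik\Omega\oint_{\mathcal H}|w|^2dA\quad(\epsilon\to0).
\end{equation}
For $k=0$ this gives $u=0$. For $k\neq0$ the left side is real, so $w=0$ on $\mathcal H$. Then (\ref{average}), with $f=0$, shows inductively that $w$ vanishes on $\mathcal H$ to infinite order.

To continue this vanishing off the horizon we use a growth argument of Kato's type \cite{Kato}; compare \cite{Mazzeo}. Let a dot denote $y\partial_y$, and put $f=y^{-j}u$ for an integer $j\ge1$. Then
\[
\ddot f+(2j+b_1)\dot f+y^2L_{\mathcal H}f+(j^2+\mu^2+jb_1+b_2)f=0,
\]
where $b_1=yJ_y/J$ and $b_2=k^2\omega^2y^2/N^2-\mu^2$ are $O(y^2)$. Using $L^2(Jd\sigma)$ norms at fixed $y$, define
\[
E_j=\|\dot f\|^2+(j^2+\mu^2)\|f\|^2-y^2\|\nabla_{\mathcal H}f\|^2 .
\]
Differentiating and dropping the term $-4j\|\dot f\|^2$, we find, with $C$ independent of $j$,
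\[
\dot E_j\le Cy^2\big[\|\dot f\|^2+(j^2+\mu^2)\|f\|^2\big]-(2-Cy^2)y^2\|\nabla_{\mathcal H}f\|^2\le Cy^2E_j\qquad(Cy^2\le1).
\]
Since $E_j\to0$ as $y\to0$, it follows that $E_j\le0$ on an interval independent of $j$. On that interval $j^2\|u\|^2\le y^2\|\nabla_{\mathcal H}u\|^2$ for every $j$, so $u=0$. Unique continuation \cite{Aronszajn} for the elliptic operator $L+k^2\omega^2/N^2$ gives $u=0$ everywhere.

Thus $\mathcal P_k$ is invertible on the $k$th mode. Applied to each Fourier mode of the difference of two winds, the same argument proves that the wind is unique.

\medskip
\emph{The wind and its fluxes.} Let $\chi_\infty(r)$ equal $1$ near infinity and vanish outside the asymptotic region. By (A3), $N\sqrt q\,q^{ij}=\delta^{ij}+O(r^{-2})$. Hence $L(\chi_\infty x^i)=O(r^{-3})$, which lies in $\mathcal Y$. For a static hole we put $u=-\ell/\kappa+\chi_\infty\mathbf v\cdot\mathbf x+w_0$, and for a rotating hole
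\begin{equation}\label{construct}
u=-\frac\ell\kappa+\chi_\infty v_3x^3+w_0+\mathrm{Re}\Big\{(v_1-iv_2)\big[\chi_\infty(x^1+ix^2)+e^{i\Omega\ell/\kappa}w_1\big]\Big\}.
\end{equation}
Equation (\ref{eq}) reduces to equations for $\mathcal P_0w_0$ and $\mathcal P_1w_1$ with smooth sources of order $r^{-3}$. These have smooth solutions in $\mathcal X$. By the Sobolev inequality and interior estimates, the solutions and their gradients tend to zero at infinity. So (\ref{bc}) and (\ref{reg}) hold, and $F\to1-v^2$.

By (\ref{reg}), $Nu_y\to-1+\Omega\,\Phi u$ as $y\to0$. The integral of $\Phi u$ over $\mathcal H$ vanishes, so the inward particle flux is
\[
-n_\infty\gamma\lim_{y\to0}\oint Nu_y\,dA=n_\infty\gamma\oint_{\mathcal H}(1-\Omega\,\Phi u)\,dA=n_\infty\gamma A .
\]
Each particle carries energy $h_\infty\gamma$ and angular momentum $h_\infty\gamma\,\Phi u$. If $(v_1,v_2)\ne0$, the $k=1$ mode cannot vanish identically on $\mathcal H$, by the continuation argument above. We have proved the following.

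\begin{theorem}
Let a black hole satisfy (A1)--(A3). For every $\mathbf v$ with $v<1$, Eq. (\ref{wave}) has exactly one solution of the form (\ref{bc}) that is smooth on the future horizon. The accretion rates of particle number, energy and axial angular momentum are
\begin{equation}\label{rates}
\dot{\mathcal N}=n_\infty\gamma A,\qquad \dot{\mathcal E}=n_\infty h_\infty\gamma^2A,\qquad \dot{\mathcal J}=-n_\infty h_\infty\gamma^2\,\Omega\oint_{\mathcal H}(\Phi u)^2dA .
\end{equation}
For a rotating hole, $\Omega\dot{\mathcal J}<0$ unless the wind is along the axis.
\end{theorem}

\section{Particle number density of the accreted flow}

We now ask whether $F$ is positive. We call a wind \emph{aligned} if $\Phi u=0$. This covers every wind onto a static hole and every axial wind onto a rotating hole. The null energy condition (NEC) is $R_{\mu\nu}X^\mu X^\nu\ge0$ for null $X$. The strong energy condition (SEC) is the same inequality for all causal $X$. Our tool is Bochner's identity together with the maximum principle \cite{GT}. A related link between the NEC and light cones in harmonic gauge was found in linearized gravity in \cite{VBL}.

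\medskip
\emph{A differential inequality.} Let $\psi=-t+u$ be any solution of (\ref{eq}) with $\Phi u=0$. Put $V^\mu=\psi^{,\mu}$ and $S_{\mu\nu}=\psi_{;\mu\nu}$. The function $F$ is invariant under $\partial_t$ and $\Phi$, so $\Box F=LF$. Bochner's identity becomes
\begin{equation}\label{bochner}
LF=-2S_{\mu\nu}S^{\mu\nu}-2R_{\mu\nu}V^\mu V^\nu .
\end{equation}
The first term on the right has no definite sign. To control it we use
\[
g(V,\xi)=-1,\qquad S(V,\cdot)=-\tfrac12dF,\qquad S(V,\xi)=0,\qquad S(\xi,\xi)=-N\nabla u\cdot\nabla N .
\]
The last relation holds because the acceleration $\xi^\nu\xi^\mu{}_{;\nu}$ equals $N\nabla N$.

Set $D=1-N^2F=N^2|\nabla u|^2$. Where $D>0$, the vectors $V$ and $\xi$ span a Lorentzian plane, and
\[
g^{-1}=\Pi+D^{-1}\big(N^2V\otimes V-V\otimes\xi-\xi\otimes V+F\,\xi\otimes\xi\big).
\]
Here $\Pi$ projects onto the spacelike orthogonal complement of the plane. Let $Z=\Pi S(\xi,\cdot)$, and let $K=[N^2S(V,V)+FS(\xi,\xi)]/D$ be the trace of $S$ on the plane. We contract $S$ with itself, using $\mathrm{tr}\,\mathsf A^2=(\mathrm{tr}\,\mathsf A)^2-2\det\mathsf A$ for the block on the plane. This gives
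\[
S_{\mu\nu}S^{\mu\nu}=|\Pi S\Pi|^2+K^2+\frac1D\Big[\tfrac12N^2|\Pi\,dF|^2+2F|Z|^2+2Z(F)-S(\xi,\xi)V(F)\Big].
\]
The vector $Z$ is tangent to $\Sigma$, and $V(F)=\nabla u\cdot\nabla F$. So wherever $F\ge0$ and $D>0$,
\begin{equation}\label{key}
LF+Y\cdot\nabla F\le-2K^2-2R_{\mu\nu}V^\mu V^\nu,\qquad Y=\frac2D\big[2Z-S(\xi,\xi)\nabla u\big].
\end{equation}
The vector $V-F\xi/(1+\sqrt D)$ is null. Hence the NEC gives $R_{\mu\nu}V^\mu V^\nu\ge-CF$ locally, and
\begin{equation}\label{key2}
(L+Y\cdot\nabla-2C)F\le0 .
\end{equation}
This inequality is elliptic off $\mathcal H$, even in the ergoregion.

For a regular $\psi$, the constant $C$ can be chosen uniformly up to the horizon, because $V$, $\xi$ and the Ricci tensor are smooth there. Also $D=1+O(y^2)$, $S(\xi,\xi)=\kappa+O(y^2)$ and $\nabla u=-(\kappa y)^{-1}\partial_y+O(1)$. The norm of $Z$ is bounded, since $Z$ is smooth across the horizon. Thus
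\[
Y=\frac2y\partial_y+O(1).
\]

We need one fact about the horizon. Suppose that $f$ is smooth in $(\eta,\sigma)$, is positive for $y>0$, and satisfies (\ref{key2}) near $\mathcal H$ with some $C\ge0$. Then $f>0$ on $\mathcal H$ as well. Indeed, suppose $f$ vanishes at the point $y=\sigma=0$, and consider the region $|\sigma|^2<y<y_0$. The function $f_0=y-|\sigma|^2$ satisfies
\[
(L+Y\cdot\nabla-2C)f_0=3/y+O(1)>0
\]
there if $y_0$ is small. For small $\epsilon>0$, $f-\epsilon f_0$ is nonnegative on the boundary of the region, and it cannot have a negative interior minimum. So $f(y,0)\ge\epsilon y$, which contradicts $f(y,0)=O(y^2)$.

\medskip
\emph{Positivity.} Take an aligned wind and assume the NEC. The function $D$ tends to $1$ at the horizon and to $v^2$ at infinity. Put $\lambda^2=\sup D\ge1$, and suppose this supremum is attained off $\mathcal H$. The function $-t+u/\lambda$ also solves (\ref{eq}), and for it
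\[
F_\lambda=(1-D/\lambda^2)/N^2\ge0
\]
has a zero off $\mathcal H$. Near any such zero (\ref{key2}) applies to $F_\lambda$. By the strong maximum principle the zero set is open, and so it is the whole interior of $\Sigma$. This contradicts $F_\lambda\to1-v^2/\lambda^2>0$ at infinity.

The supremum is therefore not attained off $\mathcal H$, which forces $\lambda=1$ and $D<1$ there. Hence $F>0$ off $\mathcal H$, and then also on $\mathcal H$ by the fact above. Since $g(V,\xi)=-1$, the flow is future directed.

\medskip
\emph{Compression.} Now assume the SEC, and suppose that $F\le1-v^2$ somewhere. Then $F$ attains a minimum $F_0>0$ on $\Sigma$. In an orthonormal frame with $e_0=V/\sqrt F$ we have
\[
S_{\mu\nu}S^{\mu\nu}\ge-2\sum_iS(e_0,e_i)^2=-\frac1{2F}\sum_i(e_iF)^2 .
\]
So (\ref{bochner}) gives $LF\le C|\nabla F|^2$ locally off $\mathcal H$. If the minimum is attained off $\mathcal H$, the strong maximum principle makes $F$ constant. Then (\ref{key}) forces $K=0$ near the horizon, whereas $K\to F_0\kappa>0$. If the minimum is attained only on $\mathcal H$, then $f=F-F_0$ satisfies (\ref{key2}) with $C=0$, contradicting the fact above. Therefore $F>1-v^2$ everywhere.

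\medskip
\emph{An energy condition is needed.} The metric and potential of \cite{YJJ} are
\begin{gather}
ds^2=-\Big(1-\frac{2M}r\Big)dt^2+\frac{dr^2}{1-2M/r}+r(r-a_0)(d\theta^2+\sin^2\theta\,d\phi^2),\label{source}\\
u=-2M\ln\frac{r-2M}{r-a_0}+v\Big(r-M-\frac{a_0}2\Big)\cos\theta .\nonumber
\end{gather}
They satisfy (A1)--(A3) and (\ref{bc}) also for $a_0<0$, which corresponds to a Maxwell term of the wrong sign. With $p=1-a_0/2M$, direct substitution gives
\[
F|_{r=2M}=2+\frac2p+2v\cos\theta-\frac p4v^2\sin^2\theta .
\]
For any $v>0$ this is negative at the equator once $p$ is large.

\medskip
\emph{Alignment is needed.} Consider, for $0<m<1/4$ and $r>2m$,
\begin{equation}\label{counter}
ds^2=-\frac\Delta Wdt^2+W\Big[\frac{dr^2}\Delta+d\theta^2+\sin^2\theta\,(d\phi-\omega\,dt)^2\Big],\qquad \Delta=r(r-2m),\quad W=r^{1/2}(r+1)^{3/2}.
\end{equation}
Here $\omega=\Omega\chi_1(r)$, where $\chi_1$ is a fixed smooth function equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. For $\Omega>0$ this metric satisfies (A1)--(A3).

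For $\Omega=0$ it is the charged dilaton black hole with coupling $\alpha^2=1/3$ \cite{GM,GHS}. Its energy density is $\rho_d+\rho_e$, its radial pressure is $\rho_d-\rho_e$, and its tangential pressure is $\rho_e-\rho_d$. The dilaton and Maxwell densities $\rho_d$ and $\rho_e$ are positive on the compact set $1\le r\le2$, $0\le m\le1/4$. The strong and dominant energy conditions thus hold strictly on this set, and they persist for small $\Omega$, uniformly in $m$. Outside this shell $\omega$ is constant and can be removed by a change of coordinates. Fix such an $\Omega>0$; then (\ref{counter}) obeys both energy conditions everywhere.

For a wind $\mathbf v=(v,0,0)$, uniqueness shows that the nonaxisymmetric part of $u$ is $v\,\mathrm{Re}[f(r)\sin\theta\,e^{i\phi}]$, where
\[
(\Delta f')'+\big(W^2\omega^2/\Delta-2\big)f=0,\qquad f/r\to1 .
\]
With $dr_*=W\,dr/\Delta$ and $\Psi=W^{1/2}f$, this equation becomes
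\[
\frac{d^2\Psi}{dr_*^2}+(\omega^2-\mathcal U)\Psi=0,\qquad \mathcal U\,dr_*=\Big\{\frac2W+W^{-1/2}\Big[\frac\Delta W(W^{1/2})'\Big]'\Big\}dr .
\]
For $2m<r\le1$ the expression in braces is bounded in modulus by $Cr^{-1/2}$, uniformly in $m$. So $\int_{r\le1}|\mathcal U|\,dr_*$ is uniformly bounded.

The quantity $I=|\Psi|^2+\Omega^{-2}|d\Psi/dr_*|^2$ satisfies $|dI/dr_*|\le|\mathcal U|I/\Omega$ for $r\le1$. By regularity, $I\to2W(2m)|f|_{\mathcal H}^2$ at the horizon. Hence $I|_{r=1}\le CW(2m)|f|^2_{\mathcal H}$.

On the other hand, $\lim f/r$ is a linear function of the data at $r=1$, with coefficients continuous in $m\in[0,1/4]$. This is because, for $r\ge2$, the equation has the fundamental solutions $s=r-m$ and $s\int_s^\infty[z^2(z^2-m^2)]^{-1}dz$. The limit equals $1$, so $I|_{r=1}$ is bounded below by a positive constant. It follows that
\[
|f|_{\mathcal H}\ge C^{-1}m^{-1/4}.
\]
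The maximum of $g(V,\xi)=-1+\Omega\,\Phi u$ on the horizon is $-1+\Omega v|f|_{\mathcal H}$. For any $v>0$ this is positive when $m$ is small. If $F\ge0$ held everywhere, the nowhere vanishing vector $V$ would be future directed everywhere, as it is at infinity. That would give $g(V,\xi)\le0$, a contradiction. So $F<0$ somewhere. We collect the results.

\begin{theorem}
Let a black hole satisfy (A1)--(A3). Suppose that it is static, or that the wind is along its axis. For every $v<1$, the NEC implies that the flow of Theorem 1 is timelike with $n>0$, and the SEC implies $n>n_\infty$. Both conclusions hold throughout the exterior and on the horizon.

For every $v\in(0,1)$, timelikeness fails for some static black hole that violates the NEC. It also fails for a transverse wind of speed $v$ onto some rotating black hole that obeys the strong and dominant energy conditions.
\end{theorem}

\section{Accretion onto a moving rotating charged dilaton black hole}

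\emph{Arbitrary coupling.} The Ricci tensor of Einstein-Maxwell-dilaton theory is the sum of $2\varphi_{,\mu}\varphi_{,\nu}$ and a positive multiple of the Maxwell stress tensor. The SEC therefore holds for every coupling. The stationary axisymmetric black holes of this theory admit Weyl coordinates \cite{Yazadjiev}. In prolate spheroidal form, a nonextremal one is
\begin{equation}\label{weyl}
ds^2=-N^2dt^2+\frac{\Delta\sin^2\theta}{N^2}(d\phi-\omega\,dt)^2+e^{2\nu}\Big(\frac{ds^2}\Delta+d\theta^2\Big),\qquad \Delta=s^2-\delta^2 .
\end{equation}
Inside the last bracket $s$ denotes the radial coordinate. The horizon is at $s=\delta>0$, where $N^2/\Delta$ and $e^{2\nu}$ are smooth and positive. We assume (A1)--(A3), with $\mathbf x$ the Cartesian coordinates built from $(s,\theta,\phi)$.

Here $N\sqrt q=e^{2\nu}\sin\theta$. On axisymmetric functions, therefore,
\[
e^{2\nu}L=\partial_s\Delta\,\partial_s+\nabla^2_{S^2},
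\]
and the unknown functions $N$, $\omega$ and $\nu$ drop out of the equation. It has the solutions $s\cos\theta$ and $\ln[(s-\delta)/(s+\delta)]$. Since $(s-\delta)/y^2$ is smooth and positive, conditions (\ref{bc}) and (\ref{reg}) select
\begin{equation}\label{axial}
\psi=-t-\frac1{2\kappa}\ln\frac{s-\delta}{s+\delta}+v\,s\cos\theta .
\end{equation}
The flux of this solution is $4\pi n_\infty\gamma\,\delta/\kappa$, so $A=4\pi\delta/\kappa$ by Theorem 1. The density is
\begin{equation}\label{axialn}
\frac{n^2}{n_\infty^2\gamma^2}=\frac1{N^2}-e^{-2\nu}\Big[\Delta\Big(v\cos\theta-\frac A{4\pi\Delta}\Big)^2+v^2s^2\sin^2\theta\Big].
\end{equation}
Theorem 2 gives $n>n_\infty$, although the metric functions in (\ref{axialn}) are not known explicitly. For $v>0$ the stagnation point lies at $\theta=0$ and $s=\sqrt{\delta^2+A/(4\pi v)}$. For the metric (\ref{source}) one has $s=r-M-a_0/2$, $\delta=M-a_0/2$ and $\kappa=1/4M$. These values return the potential, rate and stagnation point of \cite{YJJ}.

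\medskip
\emph{Arbitrary direction.} The example (\ref{counter}) shows that oblique winds need a separate argument. We give one for the rotating four-charge black holes of string theory \cite{CY}, in the form of Eqs. (2.3), (2.4), (3.2) and (3.3) of \cite{CL}. The parameters are $m>|a|$ and four boosts $\beta_I\ge0$. Equal boosts give the Kerr-Newman metric. Two equal nonzero boosts give the Kerr-Sen metric, which for $a=0$ is (\ref{source}). One nonzero boost gives the Kaluza-Klein black hole.

Let $\Pi_c=\prod\cosh\beta_I$ and $\Pi_s=\prod\sinh\beta_I$, and let $e_j$ be the elementary symmetric polynomials in the $\sinh^2\beta_I$. Define
\begin{gather*}
s=r-m,\qquad \delta=\sqrt{m^2-a^2},\qquad \Delta=s^2-\delta^2,\qquad G=\Delta-a^2\sin^2\theta,\qquad M=m(1+e_1/2),\\
b=2m(\Pi_c-\Pi_s),\qquad \Lambda_0=2m^2(\Pi_c+\Pi_s),\qquad \Lambda=bs+\Lambda_0,\qquad \Lambda_+=b\delta+\Lambda_0,\\
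C_0=4m^2(1+e_1+e_2)-b^2,\qquad E=G+4Mr+C_0,\qquad W^2=\Lambda^2+GE .
\end{gather*}
We have rewritten the constant in \cite{CL} using $\Pi_c^2-\Pi_s^2=1+e_1+e_2+e_3$. Then $\sqrt{-g}=W\sin\theta$, and
\begin{equation}\label{inverse}
Wg^{-1}=\Delta\,\partial_s^2-\frac{(\Lambda\partial_t+a\partial_\phi)^2}\Delta-E\,\partial_t^2+\partial_\theta^2+\frac{\partial_\phi^2}{\sin^2\theta}.
\end{equation}
Conditions (A1)--(A3) hold, with $A=4\pi\Lambda_+$, $\kappa=\delta/\Lambda_+$ and $\Omega=a/\Lambda_+$.

Introduce the regular angle $\tilde\phi=\phi+(a/2\delta)\ln[(s-\delta)/(s+\delta)]$. In terms of it, Eq. (\ref{eq}) is
\[
\big(\partial_s\Delta\,\partial_s+2a\,\partial_s\partial_{\tilde\phi}+\nabla^2_{S^2}\big)u=0 ,
\]
exactly as for the Kerr metric \cite{PST}. It is solved by $s\cos\theta$, by $(s+ia)\sin\theta\,e^{i\tilde\phi}$, and by the logarithm above. Let $\hat{\mathbf n}$ be the unit vector with angles $(\theta,\tilde\phi)$. The unique wind is
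\begin{equation}\label{stu}
\psi=-t-\frac{\Lambda_+}{2\delta}\ln\frac{s-\delta}{s+\delta}+X,\qquad X=\mathbf v\cdot(s\,\hat{\mathbf n}+a\,\hat{\mathbf z}\times\hat{\mathbf n}).
\end{equation}

Let $v_n,v_\theta,v_\phi$ be the components of $\mathbf v$ in the spherical frame at $\hat{\mathbf n}$, and put $v_\rho=v_n\sin\theta+v_\theta\cos\theta$. Then $X_\theta=sv_\theta+a\cos\theta\,v_\phi$ and $X_\phi=\sin\theta\,(sv_\phi-av_\rho)$. Equation (\ref{inverse}) gives
\[
WF=\frac{(\Lambda-aX_\phi)^2-(\Lambda_+-aX_\phi-\Delta v_n)^2}\Delta+E-X_\theta^2-\frac{X_\phi^2}{\sin^2\theta}.
\]
With $\lambda=b/(s+\delta)$, the first term factors as $(\lambda+v_n)(\Lambda+\Lambda_+-2aX_\phi-\Delta v_n)$. Also
\[
X_\theta^2+\frac{X_\phi^2}{\sin^2\theta}=s^2(v^2-v_n^2)-2as\sin\theta\,v_\phi v_n+a^2(v_\phi^2\cos^2\theta+v_\rho^2).
\]
The terms in $v_\phi v_n$ cancel, and we obtain
\begin{gather}
WF=(1-v^2)G-m^2(v^2-v_n^2)+2T+2\Lambda_+v_n-2a\lambda X_\phi,\label{stun}\\
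T=2Mr+2m^2(1+e_1+e_2)+\lambda\Lambda_0 .\nonumber
\end{gather}

Since $\Lambda_+>m^2$, the expression $m^2v_n^2+2\Lambda_+v_n$ is smallest at $v_n=-v$. Also $|X_\phi|\le v\sqrt{s^2+a^2}$. Therefore
\begin{equation}\label{lower}
W\big[F-(1-v^2)\big]\ge2T-(1-v^2)T_1-2vT_2,\qquad T_1=W-G,\quad T_2=\Lambda_++|a|\lambda\sqrt{s^2+a^2}.
\end{equation}
We show that $T_1<T$ and $T_2<T$. The inequality of arithmetic and geometric means, applied to the six products of pairs, gives
\[
\Pi_c\le1+\frac{e_1}2+\frac{e_2}6,\qquad \Pi_s\le\frac{e_2}6,\qquad \prod_I(r+2m\sinh^2\beta_I)^{1/2}\le r^2+me_1r+\frac23m^2e_2 .
\]
Moreover $\Pi_c\ge1+\Pi_s$, because $\cosh\beta_I\cosh\beta_J\ge1+\sinh\beta_I\sinh\beta_J$. So $b\ge2m$ and $C_0\le4m^2(e_1+e_2)$.

For $T_1$, expand
\[
W^2=\prod_I(r+2m\sinh^2\beta_I)+2a^2\cos^2\theta\,\big(r^2+me_1r+C_0/2\big)+a^4\cos^4\theta .
\]
The bounds above give $W\le r^2+me_1r+2m^2(e_1+e_2)+a^2\cos^2\theta$. Hence $T_1\le2Mr+2m^2(e_1+e_2)<T$.

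For $T_2$, use $\sqrt{s^2+a^2}\le s+|a|$, $\lambda s\le b$ and $a^2<\Lambda_0$. We also have $\Lambda_0\le2mM+\frac23m^2e_2$, $b\le2M+\frac13me_2$ and $m+\delta\le\min(r,2m)$. Then
\[
T_2-\lambda\Lambda_0<\Lambda_0+b(m+\delta)\le2Mr+2mM+\tfrac43m^2e_2\le T-\lambda\Lambda_0 .
\]
The right side of (\ref{lower}) therefore exceeds $T(1-v)^2>0$.

Finally, the mean of $X_\phi^2$ over the horizon is $m^2(v_1^2+v_2^2)/3$, and $\Omega A=4\pi a$. Inserting these in (\ref{rates}) completes the proof of the last result.

\begin{theorem}
For a nonextremal rotating Einstein-Maxwell-dilaton black hole (\ref{weyl}) with any coupling, the axial wind is (\ref{axial}), and $n>n_\infty$ everywhere. For every nonextremal four-charge black hole (\ref{inverse}), every direction of motion and every $v<1$, the wind is (\ref{stu}). It is timelike with $n>n_\infty$ throughout the exterior and on the horizon, and
\[
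\dot{\mathcal N}=4\pi\Lambda_+n_\infty\gamma,\qquad \dot{\mathcal J}=-\frac{4\pi}3\,n_\infty h_\infty\gamma^2\,a\,m^2(v_1^2+v_2^2).
\]
\end{theorem}

\section{Conclusions and discussions}

We have shown that the steady wind problem for a fluid with $P=\rho$ has a unique regular potential for every black hole satisfying (A1)--(A3). The accretion rate depends on the geometry only through the horizon area. In particular, the dependence on charge and dilaton found in \cite{YJJ} enters entirely through $A$. A wind that is not along the axis always exerts a torque opposing the rotation of the horizon.

Whether the potential describes a fluid is a separate question. For aligned winds the NEC guarantees that it does, and the SEC guarantees that the fluid is compressed. For oblique winds these conditions are insufficient: an arbitrarily slow rotation can make the gradient of the potential spacelike. In that case (\ref{rates}) still gives the fluxes of the scalar field $\psi$, but no smooth steady potential flow with positive density exists. This does not happen for the four-charge family, at any nonextremal spin or any charges.

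Our results concern a test fluid with $P=\rho$, and do not cover extremal horizons or softer equations of state. For rotating dilaton black holes outside the four-charge family, we have not determined whether every oblique wind is timelike. The exact flows (\ref{axial}) and (\ref{stu}) can serve as tests for hydrodynamic codes on these backgrounds, as the solution of \cite{PST} does for the Schwarzschild metric \cite{Ewell}.

\end{document}
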